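\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\dbar{\bar\partial}
\def\Re{{\rm Re\,}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp matrix-valued Pr\'ekopa theorem]{Concavity of matrix-valued marginals and the sharp matrix-valued Pr\'ekopa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raufi proved that marginals of Nakano log concave matrix-valued functions are Nakano log concave. We place this condition in a scale with two parameters, a rank $k$ running from Griffiths to Nakano positivity and a concavity exponent $s$, and we determine exactly which implications hold for marginals. Integrating out $n$ variables replaces $s$ by $s/(1+ns)$. It costs $n$ units of rank when $s<1$, and none when $s\geq1$. This gives a matrix-valued Borell--Brascamp--Lieb theorem, on arbitrary convex domains and with no smoothness assumption on the marginal. It also shows that Pr\'ekopa's theorem is false for Griffiths log concavity.
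\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $\Omega\subset\R^m_t\times\R^n_y$ be open and convex, let $T$ be its projection to $\R^m$, and let $\Omega_t$ be its fiber over $t$. The \emph{marginal} of a function $g$ on $\Omega$ is
\begin{equation}\label{eq:marg}
\tilde g(t):=\int_{\Omega_t}g(t,y)\,dy,\qquad t\in T.
\end{equation}
We call it \emph{finite} if the integral converges for every $t\in T$. A positive function $g$ is $s$-concave if $g^s/s$ is concave, where $g^s/s$ is read as $\log g$ when $s=0$. The following classical result is due to Pr\'ekopa \cite{P} for $s=0$, and to Borell \cite{Bo} and Brascamp--Lieb \cite{BL} in general.

\begin{thm}\label{thm:BBL}
If $s>-1/n$ and $g:\Omega\to(0,\infty)$ is $s$-concave with finite marginal, then $\tilde g$ is $s/(1+ns)$-concave.
\end{thm}

Raufi \cite{R} introduced two notions of log concavity for matrix-valued functions, named after Griffiths and Nakano, and extended the case $s=0$ to the stronger one, that of Nakano. This leaves two questions. How much of the Nakano hypothesis is needed, and what happens when $s\neq0$? To answer them we need a scale of conditions that contains both of his notions. Since the marginal of a smooth function over a convex domain need not be smooth, we formulate it in the sense of distributions.

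\begin{df}\label{df:1}
A \emph{metric} on an open subset of $\R^d$ is a locally Lipschitz function $g$ whose values are positive definite hermitian $r\times r$ matrices. We write $(u,v)_g=v^*gu$ and $\|u\|_g^2=(u,u)_g$. For $s\in\R$ and a tuple $U=(u_1,\ldots,u_d)$ of vectors in $\C^r$, we put
$$D_gU:=\sum_{j=1}^dg^{-1}(\partial_jg)u_j,\qquad H_g(U):=\sum_{i,j=1}^du_j^*(\partial_i\partial_jg)u_i,$$
$$Q^s_g(U):=(1-s)\|D_gU\|^2_g-H_g(U).$$
The \emph{rank} of $U$ is the dimension of the span of $u_1,\ldots,u_d$.
\end{df}

\begin{df}\label{df:2}
Let $k\geq1$. A metric $g$ is \emph{$(k,s)$-concave} if the distribution $Q^s_g(U)$ is nonnegative for every constant tuple $U$ of rank at most $k$.
\end{df}

The condition becomes stronger when $k$ or $s$ increases, and it is independent of $k$ for $k\geq\min(d,r)$. When $r=1$ it is ordinary $s$-concavity. If $g$ is of class $C^2$ and $\Theta_{ij}:=\partial_j(g^{-1}\partial_ig)$, then
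$$Q^0_g(U)=-\sum_{i,j=1}^d(\Theta_{ij}u_i,u_j)_g.$$
Hence $(1,0)$-concavity is Raufi's log concavity in the sense of Griffiths, and $(r,0)$-concavity is his log concavity in the sense of Nakano. The intermediate ranks are the real analogue of Demailly's $k$-positivity of vector bundles (\cite{D}, Chapter VII).

In these terms, Theorem 1.2 of \cite{R} says that $(r,0)$-concavity passes to marginals, for twice differentiable metrics on $\R^{m+n}$. Cordero-Erausquin \cite{C} gave a real-variable proof through a matrix-weighted Brascamp--Lieb inequality, and Deng--Zhang \cite{DZ} gave another. Deng--Hu--Jiang (\cite{DHJ}, Theorem 1.4) allowed any convex $\Omega$, provided that $\tilde g$ is of class $C^2$. Huang--Jiang--Qin \cite{HJQ} treated products of Riemannian manifolds, with the conclusion expressed as an $L^2$-estimate when $\tilde g$ is not smooth. All these results assume positivity of Nakano type and concern the exponent $s=0$. (Inayama \cite{I} recently showed that marginals do not preserve partial positivity of Andreotti--Grauert type. That is a condition on the eigenvalues of a scalar Hessian, and it differs from ours.)

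Our main theorem decides every implication in the scale.

\begin{thm}\label{thm:main}
Fix integers $m,n,r,\ell\geq1$ and $1\leq k\leq\min(m,r)$, and real numbers $s,\sigma$. The following are equivalent.

\smallskip\noindent
{\rm(a)} For every open convex $\Omega\subset\R^m\times\R^n$ and every $(\ell,s)$-concave metric $g:\Omega\to\C^{r\times r}$ with finite marginal, $\tilde g$ is a $(k,\sigma)$-concave metric.

\smallskip\noindent
{\rm(b)} The parameters satisfy
$$s>-\frac1n,\qquad\sigma\leq\frac{s}{1+ns},\qquad
\ell\geq\begin{cases}\min(k+n,r)&\text{if }s<1,\\ k&\text{if }s\geq1.\end{cases}$$
\end{thm}

The case $r=1$ contains Theorem \ref{thm:BBL}. The case $\ell=r$, $s=0$ contains the theorems of Raufi and Deng--Hu--Jiang, and the case $\ell=r$ with general $s$ is a matrix-valued Borell--Brascamp--Lieb theorem. The local Lipschitz continuity of $\tilde g$ is part of the conclusion. At the Griffiths end of the scale, $k=\ell=1$, we find a threshold.

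\begin{cor}\label{cor:G}
Let $r\geq2$. If $s\geq1$, the finite marginals of $(1,s)$-concave metrics are $(1,s/(1+ns))$-concave. If $s<1$, there is no $\sigma\in\R$ for which they are all $(1,\sigma)$-concave. In particular, Griffiths log concavity does not pass to marginals.
\end{cor}

For $s=0$ the loss of rank already occurs for explicit real-analytic metrics on all of $\R^{m+n}$, which is the setting of \cite{R}. In the Griffiths case, not even $\det\tilde g$ is log concave up to a fixed factor. Both facts are shown in Section 2.

Theorem \ref{thm:main} is deduced from two other results. The first describes integration in one variable.

\begin{thm}\label{thm:one}
Let $n=1$, $k\geq1$ and $s>-1$. If $g$ is a $(k+1,s)$-concave metric on $\Omega$ with finite marginal, then $\tilde g$ is a $(k,s/(1+s))$-concave metric.
\end{thm}

The second shows that for $s<1$ the loss of rank cannot be avoided by accepting a worse exponent.

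\begin{thm}\label{thm:counter}
Let $k,n\geq1$, $r\geq k+n$ and $s<1$. There is a real-analytic $(k+n-1,s)$-concave metric $g:T\times Y\to\R^{r\times r}$, where $T\subset\R^k$ and $Y\subset\R^n$ are balls, whose marginal is finite and is not $(k,\sigma)$-concave for any $\sigma\in\R$.
\end{thm}

Here is how the proofs go. For Theorem \ref{thm:one} we append to a tuple $U$ one vector $v(y)$, found by integrating a first order equation. We then write the curvature of $\tilde g$ on $U$ as the integral of the curvature of $g$ on $(U,v)$, plus nonnegative terms. Thus each integration costs one unit of rank, and since the theorem holds for nonsmooth metrics, it can be iterated. When $s\geq1$ the hypothesis is inherited by subspaces of $\C^r$, and this removes the loss. For Theorem \ref{thm:counter} we translate a scalar density by a matrix-valued vector, to second order. A boundary term obstructs this construction, and it can be made small exactly when $s<1$.

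The curvature identity is a matrix-valued and dimensional version of the local formula of Ball, Barthe and Naor \cite{BBN} for scalar marginals. Local proofs of Pr\'ekopa's theorem go back to \cite{BL}, and Nguyen \cite{N} gave one for Theorem \ref{thm:BBL}. For smooth data and $s=0$, the sufficiency of $\ell=k+n$ could probably also be extracted from the $L^2$ argument in \cite{C}, although we have not seen it stated.

\section{Examples and basic properties of $(k,s)$-concave metrics}
\noindent We write $|\cdot|$ for the euclidean norm of a vector, tuple or matrix, and $e_j$ for the standard basis vectors. The letters $c,C$ denote positive constants. For smooth $g$ and $\varphi$, multiplying $g$ by $e^{-\varphi}$ subtracts $(\partial_i\partial_j\varphi)I$ from $\Theta_{ij}$, so
\begin{equation}\label{eq:twist}
Q^0_{e^{-\varphi}g}(U)=e^{-\varphi}\Big(Q^0_g(U)+\sum_{i,j}(\partial_i\partial_j\varphi)(u_i,u_j)_g\Big).
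\end{equation}
If $\varphi$ is convex, the last sum is nonnegative, being the trace of a product of two positive semidefinite matrices.

The two examples below concern log concave metrics on the whole space. They are not needed for the proof of Theorem \ref{thm:main}.

\begin{ex}\label{ex:1}
Let $m=n=1$ and $r=2$. Take pairwise independent unit vectors $\eta_1,\eta_2,\eta_3\in\R^2$, and put $P_a=\eta_a\eta_a^*$ and $P_0=I$. With
$$l_0=0,\qquad l_1=1-y,\qquad l_2=y+t,\qquad l_3=y-t,$$
and $M\geq1$, define
$$h=\sum_{a=0}^3e^{Ml_a}P_a,\qquad g=e^{-y^2}h^{-1}.$$
Given $\zeta,u\in\C^2$, let $\partial=\zeta_1\partial_t+\zeta_2\partial_y$, let $\dbar$ be the conjugate operator, and set $z=h^{-1}u$ and $w=h^{-1}(\dbar h)z$. Differentiating $h^{-1}$ twice gives
$$Q^0_{h^{-1}}(\zeta_1u,\zeta_2u)=z^*(\partial\dbar h)z-\|w\|_h^2=\sum_{a=0}^3e^{Ml_a}\big|P_a\big(M(\dbar l_a)z-w\big)\big|^2\geq0.$$
By (\ref{eq:twist}), $g$ is Griffiths log concave.

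We estimate $\tilde g$ with constants independent of $M$. Let $t=0$. For $y\leq1/2$ we have $h\geq e^{M/2}P_1$, and for $y\geq1/2$ we have $h\geq e^{M/2}(P_2+P_3)\geq ce^{M/2}P_1$. Hence $\eta_1^*h^{-1}\eta_1\leq Ce^{-M/2}$ for all $y$. Since also $\tilde g\leq\sqrt\pi I$,
$$\det\tilde g(0)\leq Ce^{-M/2}.$$
Now let $t=1$, and let $\xi_a$ be a unit vector orthogonal to $\eta_a$. Then $\xi_1^*h\xi_1\leq3$ for $-2\leq y\leq-1$, and $\xi_2^*h\xi_2\leq5$ for $1\leq y\leq1+1/M$. As $h^{-1}\geq\xi\xi^*/(\xi^*h\xi)$ for every $\xi\neq0$, we get $\tilde g(1)\geq cM^{-1}I$. Exchanging the indices 2 and 3 gives the same at $t=-1$, so
$$\det\tilde g(\pm1)\geq cM^{-2}.$$
Thus $\det\tilde g$ violates midpoint log concavity by an arbitrarily large factor. A log concave metric has a log concave determinant (take $P=g^{-1}$ and $s=0$ in (\ref{eq:test}) below), so $\tilde g$ is not log concave for large $M$.
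\end{ex}

\begin{ex}\label{ex:2}
Let $m=k$, $r=k+n$ and $x=(t,y)\in\R^r$. For $u=(u^1,\ldots,u^r)\in\C^r$ put
$$\|u\|_h^2=\Big|\sum_{a=1}^ru^a\Big|^2+\sum_{a=1}^re^{-x_a}|u^a|^2,\qquad S=1+\sum_{a=1}^re^{x_a},$$
and let
$$g=e^{\alpha(y_1+\cdots+y_n)}S^{-p}h.$$
Up to a scalar factor, this is the Fubini--Study metric on the cotangent bundle of projective space in logarithmic coordinates. Its curvature is classical (see \cite{D}), and we recall the computation.

One has $h^{-1}=(e^{x_a}\delta_{ab}-e^{x_a+x_b}/S)_{a,b}=SA$, where $A$ is the Hessian of $\log S$. View $U$ as the square matrix with columns $u_a$. The vector $hD_hU$ has entries $-e^{-x_a}U_{aa}$, and $H_h(U)=\sum e^{-x_a}|U_{aa}|^2$. Therefore
\begin{equation}\label{eq:FS}
Q_h^0(U)=-|\tr U|^2/S.
\end{equation}
By (\ref{eq:twist}), $Q_g^0(U)$ is a positive multiple of $p|V|^2-|\tr V|^2$, where $V=A^{-1/2}UA^{1/2}$. We have $|\tr V|^2\leq(\rank V)|V|^2$, with equality for orthogonal projections. So for $\ell\leq r$, the metric $g$ is $(\ell,0)$-concave exactly when $p\geq\ell$.

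Choose $k+n-1<p<k+n$ and $1<\alpha<p/n$. Set $\gamma=p-n\alpha$ and $S_0=1+\sum_{i=1}^ke^{t_i}$. Dirichlet's integral says that
$$\int_{\R^n}e^{\beta\cdot y}S^{-p}dy=\frac{\Gamma(\beta_1)\cdots\Gamma(\beta_n)\Gamma(p-b)}{\Gamma(p)}S_0^{\,b-p}$$
when all $\beta_\lambda>0$ and $b=\sum\beta_\lambda<p$. It gives $\tilde g=cS_0^{-\gamma}\hat h$, where
$$\|u\|^2_{\hat h}=\Big|\sum_{a=1}^ru^a\Big|^2+\sum_{i\leq k}e^{-t_i}|u^i|^2+\frac{\gamma}{(\alpha-1)S_0}\sum_{a>k}|u^a|^2.$$
In other words, $\hat h(t)$ is the value of $h$ at the point where every $e^{y_\lambda}$ equals $(\alpha-1)S_0/\gamma$. At that point $S=(p-n)S_0/\gamma$.

Let $U_0=(e_1,\ldots,e_k)$. The last term of $\hat h$ and its derivatives annihilate these vectors, so the computation of (\ref{eq:FS}) gives
$$Q^0_{\hat h}(U_0)=-\frac{\gamma k^2}{(p-n)S_0}.$$
The upper left $k\times k$ block of $\hat h$ is the inverse of $S_0\,{\rm Hess}\log S_0$. Hence (\ref{eq:twist}) yields
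$$Q^0_{\tilde g}(U_0)=c\gamma kS_0^{-\gamma-1}\Big(1-\frac{k}{p-n}\Big)<0.$$
So $g$ is $(k+n-1,0)$-concave on all of $\R^{k+n}$, while $\tilde g$ fails to be $(k,0)$-concave at every point.
\end{ex}

We next prove two general facts that are needed for nonsmooth metrics and unbounded fibers. Let $g$ be $(1,s)$-concave. In the rest of this section, a prime denotes differentiation in an arbitrary fixed real direction. Definition \ref{df:2} shows that $(1-s)g'g^{-1}g'-g''$ is a measure with values in the positive semidefinite matrices. In particular $g''$ is a measure, and
\begin{equation}\label{eq:test}
\tr(Pg'')\leq(1-s)\tr(Pg'g^{-1}g')
\end{equation}
for every continuous matrix function $P\geq0$. We will use the rule $(ab)'=a'b+ab'$ when $a$ is locally Lipschitz, $b$ is locally bounded and $b'$ is a measure. It follows by mollifying $a$.

\begin{prop}\label{prop:closed}
If $(k,s)$-concave metrics $g_\nu$ converge locally uniformly to a positive definite function $g$, then $g$ is a $(k,s)$-concave metric.
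\end{prop}

\begin{proof}
We use a small oscillation argument of the kind familiar from elliptic systems. Fix a point $x_0$. On a ball around $x_0$ we have $g_\nu\geq cI$ for large $\nu$, and hence $g_\nu''\leq C|g_\nu'|^2I$ with $C$ independent of $\nu$. Let $\varepsilon=1/(4rC)$ and $P_\nu=g(x_0)+\varepsilon I-g_\nu$. On a smaller ball, $0\leq P_\nu\leq2\varepsilon I$ for large $\nu$. There the function $\psi_\nu=\tr P_\nu^2$ satisfies
$$\psi_\nu''=2|g_\nu'|^2-2\tr(P_\nu g_\nu'')\geq(2-4rC\varepsilon)|g_\nu'|^2=|g_\nu'|^2.$$
So $\psi_\nu$ is convex, and so is $C\psi_\nu-u^*g_\nu u$ for every unit vector $u$.

When convex functions converge locally uniformly, their gradients are locally uniformly bounded and converge almost everywhere to the gradient of the limit. By subtraction and polarization, the same is true of the entries of $g_\nu$. Hence $g$ is locally Lipschitz, and $Q^s_{g_\nu}(U)\to Q_g^s(U)$ as distributions.
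\end{proof}

\begin{prop}\label{prop:decay}
Let $s>-1/n$, and let $g$ be a $(1,s)$-concave metric on $\Omega$ with finite marginal. There is a $q>n$ such that
$$g(t,y)\leq C(1+|y|)^{-q}I,\qquad(t,y)\in\Omega,$$
with $C$ locally uniform in $t\in T$.
\end{prop}

\begin{proof}
After decreasing $s$, we may assume that $s=-1/q$ with $q>n$. For a unit vector $\xi$ put $f=\xi^*g^{-1}\xi$ and $z=g^{-1}\xi$. Then $f'=-z^*g'z$. By (\ref{eq:test}) and the Cauchy--Schwarz inequality,
$$f''=2z^*g'g^{-1}g'z-z^*g''z\geq\Big(1-\frac1q\Big)z^*g'g^{-1}g'z\geq\Big(1-\frac1q\Big)\frac{(f')^2}{f}.$$
Thus $\phi=f^{1/q}$ is convex. The largest eigenvalue of $g$ is $\max_\xi\phi^{-q}$. So it suffices to prove that $\phi(t,y)\geq c(1+|y|)$ for $t$ near a given point of $T$, with $c$ independent of $\xi$.

By a translation, the given point is $t=0$, and $\Omega$ contains the closed ball of some radius $\delta>0$ about the origin. On this ball $\phi\leq M$, with $M$ independent of $\xi$. Moreover
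$$\int_{\Omega_0}\phi(0,y)^{-q}dy\leq J:=\tr\tilde g(0).$$
Let $y\in\Omega_0$ and $a=\phi(0,y)$. If $a\leq M$, convexity gives $\phi(0,\cdot)\leq2a$ on the ball with center $(1-a/M)y$ and radius $\delta a/M$. Then $J\geq ca^{n-q}$, so $a$ is bounded below by a positive constant.

Next, $\phi(0,\cdot)\leq\max(a,M)$ on the convex hull of $y$ and the $\delta$-ball, a set of volume at least $c|y|$. Hence there is an $L$, independent of $\xi$, such that $a\geq2M$ whenever $|y|\geq L$. Convexity along the ray through $y$ improves this to $a\geq M|y|/L$ for $|y|\geq L$. Altogether, $\phi(0,y)\geq c_0(1+|y|)$ on $\Omega_0$ for some $c_0>0$.

Finally, let $(t,y)\in\Omega$ with $t\neq0$, and put $\tau=|t|/(\delta+|t|)$. Since
$$\big(0,(1-\tau)y\big)=(1-\tau)(t,y)+\tau\big(-\delta t/|t|,0\big),$$
we get $\phi(t,y)\geq c_0(1+(1-\tau)|y|)-\tau M$. For small $t$ this is at least $c_0(1+|y|)/2$.
\end{proof}

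\section{The proof of Theorem \ref{thm:one}}
\noindent In this section $n=1$, $s>-1$ and $\sigma=s/(1+s)$. A prime denotes $\partial/\partial y$, and $\partial_j=\partial/\partial t_j$. We begin with an identity for smooth data, in which no concavity is assumed.

\begin{lma}\label{lma:formula}
Let $\alpha<\beta$ be smooth functions of $t$, let $g$ be a smooth metric near $\{\alpha(t)\leq y\leq\beta(t)\}$, and let $G(t)=\int_{\alpha(t)}^{\beta(t)}g(t,y)\,dy$. Fix $t$, which we suppress from the notation, and an $m$-tuple $U$. Put $w=D_GU$, $f=\sum_j(\partial_jg)u_j$, and
\begin{equation}\label{eq:v}
v(y)=g(y)^{-1}\Big(g(\alpha)\sum_j(\partial_j\alpha)u_j+\int_\alpha^y(gw-f)\Big).
\end{equation}
Then, with $X$ the $(m+1)$-tuple $(u_1,\ldots,u_m,v(y))$,
\begin{equation}\label{eq:formula}
Q^\sigma_G(U)=\int_\alpha^\beta\Big(Q^s_g(X)+(1+s)\|v'-\sigma w\|^2_g\Big)dy+b,
\end{equation}
where
$$b=\sum_{i,j}(\partial_i\partial_j\alpha)(u_i,u_j)_{g(\alpha)}-\sum_{i,j}(\partial_i\partial_j\beta)(u_i,u_j)_{g(\beta)}.$$
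\end{lma}

\begin{proof}
Differentiating $G$ once gives
$$Gw=\int_\alpha^\beta f\,dy+g(\beta)\sum_j(\partial_j\beta)u_j-g(\alpha)\sum_j(\partial_j\alpha)u_j.$$
Hence $v$ has the boundary values
\begin{equation}\label{eq:bv}
v(\alpha)=\sum_j(\partial_j\alpha)u_j,\qquad v(\beta)=\sum_j(\partial_j\beta)u_j.
\end{equation}
Also $(gv)'=gw-f$, which says that
\begin{equation}\label{eq:DX}
D_gX=g^{-1}(f+g'v)=w-v'.
\end{equation}

In $\partial_i\partial_jG$, the upper endpoint contributes
$$\partial_ig\,\partial_j\beta+\partial_jg\,\partial_i\beta+g'\,\partial_i\beta\,\partial_j\beta+g\,\partial_i\partial_j\beta,$$
evaluated at $y=\beta$. The lower endpoint contributes the same expression for $\alpha$, with the opposite sign. Put $\Phi=2\Re v^*f+v^*g'v$. By (\ref{eq:bv}),
$$H_G(U)=\int_\alpha^\beta\sum_{i,j}u_j^*(\partial_i\partial_jg)u_i\,dy+\Phi(\beta)-\Phi(\alpha)-b.$$
Now
$$\Phi'=2\Re v^*f'+v^*g''v+2\Re(v')^*(f+g'v),$$
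and the first two terms on the right are the terms of $H_g(X)$ that contain $v$. Therefore
$$H_G(U)=\int_\alpha^\beta\Big(H_g(X)+2\Re(w-v',v')_g\Big)dy-b.$$

By (\ref{eq:DX}) we have $H_g(X)=(1-s)\|w-v'\|_g^2-Q^s_g(X)$, and clearly $\|w\|_G^2=\int_\alpha^\beta\|w\|_g^2\,dy$. So $Q_G^\sigma(U)-b-\int_\alpha^\beta Q^s_g(X)\,dy$ is the integral of
\begin{align*}
&(1-\sigma)\|w\|_g^2-(1-s)\|w-v'\|^2_g-2\Re(w-v',v')_g\\
&\qquad=(s-\sigma)\|w\|_g^2-2s\,\Re(w,v')_g+(1+s)\|v'\|_g^2.
\end{align*}
This equals $(1+s)\|v'-\sigma w\|_g^2$, since $s=(1+s)\sigma$ and $s-\sigma=(1+s)\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The conclusion is local, so we work on a ball $B$ with $\bar B\subset T$. Let $\alpha<\beta$ be smooth near $\bar B$, with $\alpha$ convex and $\beta$ concave, and assume that the compact set
$$K=\{(t,y):t\in\bar B,\ \alpha(t)\leq y\leq\beta(t)\}$$
lies in $\Omega$. We first show that $G=\int_\alpha^\beta g\,dy$ is $(k,\sigma)$-concave on $B$.

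Let $g_\varepsilon=g*\chi_\varepsilon$, where $\chi_\varepsilon\geq0$ is a standard mollifier on $\R^{m+1}$. For a constant tuple $X$, the difference $Q^s_{g_\varepsilon}(X)-Q^s_g(X)*\chi_\varepsilon$ is a hermitian form in $X$ whose coefficients are the matrices
$$(1-s)\Big((\partial_ag_\varepsilon)g_\varepsilon^{-1}(\partial_bg_\varepsilon)-\big((\partial_ag)g^{-1}(\partial_bg)\big)*\chi_\varepsilon\Big),$$
where $a,b$ run over all $m+1$ variables. On $K$ these are uniformly bounded and tend to zero almost everywhere. Hence there are functions $E_\varepsilon\geq0$, tending to zero in $L^1(K)$, such that at every point of $K$
\begin{equation}\label{eq:error}
Q^s_{g_\varepsilon}(X)\geq-E_\varepsilon|X|^2\quad\text{for all $X$ of rank at most }k+1.
\end{equation}

Fix $U$ of rank at most $k$, and apply Lemma \ref{lma:formula} to $g_\varepsilon$ and $G_\varepsilon=\int_\alpha^\beta g_\varepsilon\,dy$. The tuple $X=(U,v)$ has rank at most $k+1$ at each point. By (\ref{eq:v}) it is bounded on $K$ uniformly in $\varepsilon$, because $g_\varepsilon$, $g_\varepsilon^{-1}$ and $\nabla g_\varepsilon$ are. The boundary term in (\ref{eq:formula}) is nonnegative, since $\alpha$ and $-\beta$ are convex. So (\ref{eq:formula}) and (\ref{eq:error}) give
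$$Q^\sigma_{G_\varepsilon}(U)\geq-C\int_\alpha^\beta E_\varepsilon\,dy,$$
and the right hand side tends to zero in $L^1(B)$. Furthermore $G_\varepsilon\to G$ uniformly. The derivatives
$$\partial_jG_\varepsilon=\int_\alpha^\beta\partial_jg_\varepsilon\,dy+g_\varepsilon(\beta)\partial_j\beta-g_\varepsilon(\alpha)\partial_j\alpha$$
are uniformly bounded and converge in $L^1(B)$, hence in $L^2(B)$. Thus $G$ is Lipschitz, $Q^\sigma_{G_\varepsilon}(U)\to Q^\sigma_G(U)$ as distributions, and $Q^\sigma_G(U)\geq0$.

It remains to exhaust the fibers. Write $\Omega_t=(\alpha_\infty(t),\beta_\infty(t))$. Since $\Omega$ is convex and $T$ is open, $\alpha_\infty$ is either a finite convex function or identically $-\infty$. In the first case let $\alpha_\nu$ be $1/\nu$ plus a sufficiently fine mollification of $\alpha_\infty$, and in the second let $\alpha_\nu=-\nu$. Define $\beta_\nu$ symmetrically. For large $\nu$, the pair $\alpha_\nu,\beta_\nu$ is of the kind just treated. By Proposition \ref{prop:decay}, $\int_{\alpha_\nu}^{\beta_\nu}g\,dy\to\tilde g$ uniformly on $B$. Proposition \ref{prop:closed} now shows that $\tilde g$ is a $(k,\sigma)$-concave metric.
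\end{proof}

\section{The proof of Theorem \ref{thm:counter}}
\noindent We first need a quadratic matrix polynomial that separates rank $k$ from lower ranks. Let $r\geq k$, regard $t\in\R^k$ as a vector in $\C^r$, and put
$$P_\delta(t)=\tfrac12(k+1-\delta)|t|^2I-tt^*.$$
For a $k$-tuple $U$, let $u_{ij}$ be the $j$th coordinate of $u_i$. Then
\begin{equation}\label{eq:F}
F_\delta(U):=H_{P_\delta}(U)=(k+1-\delta)|U|^2-\Big|\sum_{i=1}^ku_{ii}\Big|^2-\sum_{i,j=1}^ku_{ij}\bar u_{ji}.
\end{equation}
The last sum is at most $|U|^2$. Also $|\sum u_{ii}|^2\leq k|U|^2$, with equality only for multiples of $U_0=(e_1,\ldots,e_k)$. Hence
\begin{equation}\label{eq:Fprop}
F_0\geq0,\qquad F_0^{-1}(0)=\C U_0,\qquad F_\delta(U_0)=-\delta k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
After increasing $s$, we may assume that $s=1/N$ with $N>1$. On the unit ball of $\R^n$ let
$$\rho=(1-|y|^2)^N,\qquad\omega=2N(1-|y|^2)^{N-1}.$$
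Writing $\rho_\lambda$ and $\rho_{\lambda\mu}$ for the partial derivatives of $\rho$, we have
\begin{equation}\label{eq:rho}
(1-s)\rho_\lambda\rho_\mu/\rho-\rho_{\lambda\mu}=\omega\,\delta_{\lambda\mu}.
\end{equation}
For $1\leq\lambda\leq n$ let $B_\lambda=e_1e_{k+\lambda}^*+e_{k+\lambda}e_1^*$, and define the real symmetric matrix
$$g(t,y)=\rho I-t_1\sum_\lambda\rho_\lambda B_\lambda+\frac{t_1^2}{2}\sum_{\lambda,\mu}\rho_{\lambda\mu}B_\lambda B_\mu-\omega P_\delta(t).$$
The first three terms are the formal Taylor expansion of $\rho(y-t_1B)$.

Let $X=(u_1,\ldots,u_k,v_1,\ldots,v_n)$, $U=(u_1,\ldots,u_k)$ and $z_\lambda=v_\lambda-B_\lambda u_1$. At $t=0$ we have $g=\rho I$ and
\begin{equation}\label{eq:at0}
\rho\,D_gX=\sum_\lambda\rho_\lambda z_\lambda,\qquad H_g(X)=\sum_{\lambda,\mu}\rho_{\lambda\mu}z_\mu^*z_\lambda-\omega F_\delta(U).
\end{equation}
So by (\ref{eq:rho}), still at $t=0$,
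\begin{equation}\label{eq:Qex}
Q_g^s(X)=\omega\Big(F_\delta(U)+\sum_\lambda|v_\lambda-B_\lambda u_1|^2\Big).
\end{equation}
We now choose $\delta$, $Y$ and $T$, in this order.

Let $\Sigma$ be the compact set of tuples $X$ with $|X|=1$ and rank at most $k+n-1$. When $\delta=0$, the bracket in (\ref{eq:Qex}) is nonnegative by (\ref{eq:Fprop}), and it vanishes only on multiples of $(e_1,\ldots,e_{k+n})$. This tuple has rank $k+n$, so the bracket is positive on $\Sigma$. Fix $\delta>0$ so small that it stays positive on $\Sigma$.

Next let $Y=\{|y|<R\}$ with $R<1$, and $\tilde g=\int_Yg\,dy$. Since each $\rho_\lambda$ is odd, $\nabla\tilde g(0)=0$. Apply (\ref{eq:at0}) to $X=(U_0,0)$, for which $z_\lambda=-e_{k+\lambda}$. At $t=0$ we get
$$H_{\tilde g}(U_0)=\int_Y\Delta\rho\,dy+\delta k\int_Y\omega\,dy.$$
By the divergence theorem, the first integral is a constant multiple of $R^n(1-R^2)^{N-1}$. Because $N>1$, it tends to zero as $R\to1$. The second term is positive and increases with $R$. Fix $R$ so that the sum is positive. Then, at $t=0$ and for every $\sigma$,
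$$Q^\sigma_{\tilde g}(U_0)=-H_{\tilde g}(U_0)<0.$$

Finally, on $\{0\}\times\bar Y$ the matrix $g$ is positive definite, and $Q_g^s(X)>0$ for all $X\in\Sigma$. By compactness, both statements remain true on $T\times\bar Y$ for a small ball $T$ about the origin. So $g$ is a $(k+n-1,s)$-concave metric on $T\times Y$, and $\tilde g$ is not $(k,\sigma)$-concave.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
\noindent We now combine Theorems \ref{thm:one} and \ref{thm:counter}.

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}]
We may assume that $\sigma=s/(1+ns)$. Suppose first that $\ell\geq\min(k+n,r)$, with any $s>-1/n$. No tuple has rank larger than $r$, so $g$ is $(k+n,s)$-concave. For $0\leq j\leq n$, let $g^{(j)}$ be obtained from $g$ by integrating out the last $j$ variables, and put $s_j=s/(1+js)$. The domain of $g^{(j)}$ is a projection of $\Omega$, hence open and convex, and $g^{(j)}$ is finite everywhere on it by Proposition \ref{prop:decay}. For $j<n$ we have $s_j>-1$ and $s_j/(1+s_j)=s_{j+1}$. By Theorem \ref{thm:one} and induction, $g^{(j)}$ is a $(k+n-j,s_j)$-concave metric. For $j=n$ this is the claim.

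Suppose now that $s\geq1$ and $\ell\geq k$. Let $\iota:\C^k\to\C^r$ be linear and injective, and write $h_\iota=\iota^*h\iota$ for any metric $h$. If $Z$ is a tuple in $\C^k$, then $H_{h_\iota}(Z)=H_h(\iota Z)$ and $\iota D_{h_\iota}Z=\pi D_h(\iota Z)$, where $\pi=\iota h_\iota^{-1}\iota^*h$ is the $h$-orthogonal projection onto the range of $\iota$. Hence, for every real $\tau$,
\begin{equation}\label{eq:sub}
Q^\tau_{h_\iota}(Z)=Q^\tau_h(\iota Z)+(\tau-1)\big\|(I-\pi)D_h(\iota Z)\big\|^2_h.
\end{equation}
For $\tau=0$ this is Griffiths' formula for the curvature of a subbundle. What matters here is that the last term changes sign at $\tau=1$.

With $h=g$ and $\tau=s\geq1$, (\ref{eq:sub}) shows that $Q^s_{g_\iota}(Z)\geq0$ for all $Z$. So the first part of the proof applies to $g_\iota$, and $\iota^*\tilde g\iota$ is a $(k,\sigma)$-concave metric. As $\iota$ is arbitrary, $u^*\tilde gu$ is locally Lipschitz for every $u$, so $\tilde g$ is a metric. Now use (\ref{eq:sub}) with $h=\tilde g$ and $\tau=\sigma<1$. It gives
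$$Q^\sigma_{\tilde g}(\iota Z)\geq Q^\sigma_{\tilde g_\iota}(Z)\geq0.$$
Every tuple of rank at most $k$ has the form $\iota Z$, so $\tilde g$ is $(k,\sigma)$-concave.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
The conditions on the exponents come from the usual scalar extremals. Let $\tau>\max(s,-1/n)$ with $\tau\neq0$, and take $g=t_1^{1/\tau}I$ on the cone $\{|y|<t_1\}$. Then $Q_g^\tau=0$, so $g$ is $(\ell,s)$-concave. Its marginal is $ct_1^LI$ with $L=n+1/\tau\neq0$, and
$$Q^\sigma_{\tilde g}(U)=cL^2\big(L^{-1}-\sigma\big)t_1^{L-2}|u_1|^2.$$
So (a) forces $\sigma\leq\tau/(1+n\tau)$. If $s\leq-1/n$, letting $\tau$ decrease to $-1/n$ gives a contradiction. Hence $s>-1/n$, and letting $\tau$ decrease to $s$ gives $\sigma\leq s/(1+ns)$.

For the conditions on $\ell$, note that a counterexample remains one if we add variables on which $g$ does not depend, each ranging over $(0,1)$. Indeed, $Q_g^s$ ignores the new entries of a tuple, and deleting entries does not increase the rank.

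Suppose that $\ell<k$. Take $g=I-P_\delta(t_1,\ldots,t_k)$, with $P_\delta$ as in Section 4. At the origin $\nabla g=0$, so $Q_g^\tau=F_\delta$ there for every $\tau$. By (\ref{eq:Fprop}) and compactness, if $\delta>0$ is small, then $g$ is $(k-1,s)$-concave on a small ball, but it is not $(k,\sigma)$-concave. After adding the remaining variables we have $\tilde g=g$, which contradicts (a). Thus $\ell\geq k$.

Suppose finally that $s<1$ and $k\leq\ell<\min(k+n,r)$. Then $n_0=\ell+1-k$ satisfies $1\leq n_0\leq n$ and $k+n_0\leq r$. Theorem \ref{thm:counter}, with $n_0$ in place of $n$, gives an $(\ell,s)$-concave metric whose marginal is not $(k,\sigma)$-concave. Adding the remaining variables, we again contradict (a).
\end{proof}

\begin{remark}
By the Demailly--Skoda theorem in the form of \cite{R}, Theorem 2.2, if a smooth metric $g_0$ is Griffiths log concave, then $g_0\det g_0$ is Nakano log concave. Its marginal is then log concave whenever it is finite. Even for this last conclusion, $\det g_0$ cannot be replaced by $(\det g_0)^\theta$ with $0<\theta<1$. To see this, take $k=n=1$ in Example \ref{ex:2}, and let $g_0=e^LS^{-1}h$ with $L$ linear. This metric is Griffiths log concave, and since $\det h=Se^{-t-y}$,
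$$g_0(\det g_0)^\theta=e^{(1+2\theta)L-\theta(t+y)}S^{-1-\theta}h.$$
For a suitable $L$, this is the counterexample of Example \ref{ex:2} with $p=1+\theta$.
\end{remark}

\end{document}
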